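# A short proof that Loewner slits gain half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong proved that a $C^\beta$ driving function, $\frac12<\beta\le2$, generates a $C^{\beta+1/2}$ Loewner slit, with a logarithmic loss at $\beta=\frac32$. Lind and Tran extended this to $\beta>2$. We give one short, self-contained proof for all $\beta>\frac12$, with uniform bounds up to the base of the slit. The tangent vector is a holomorphic functional of the normalized increments of the driving function. This reduces the gain of half a derivative to a single linear estimate.

## 1. Introduction

Let $\lambda:[0,T]\to\mathbb R$ be continuous. After a translation we may assume $\lambda(0)=0$. The chordal Loewner equation in the upper half-plane $\mathbb H$ is
$$\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z\in\mathbb H. \tag{1}$$
We say that $z$ *dies at time* $t$ if its solution exists on $[0,t)$ and $\liminf_{s\uparrow t}|g_s(z)-\lambda(s)|=0$. This is the only way a solution can cease to exist. Let $K_t$ be the set of points that have died by time $t$. We say that $\lambda$ *generates the slit* $\gamma$ if $\gamma$ is a simple curve with $\gamma(0)=0$ and $K_t=\gamma((0,t])$ for all $t$.

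Write $\beta>0$ as $n+\alpha$, with $n\ge0$ an integer and $0<\alpha\le1$. For a function on an interval, put
$$\|f\|_\beta=\sum_{k=0}^n\sup|f^{(k)}|+\sup_{x,\;h>0}\frac{|f^{(n)}(x+h)-f^{(n)}(x)|}{h^\alpha}.$$
Thus $\beta=1$ means Lipschitz and $\beta=2$ means $C^{1,1}$. Define $\|f\|^*_\beta$ in the same way, except that for integer $\beta$ the denominator is $h\max(1,\log\frac1h)$.

**Theorem.** *Let $\beta>\frac12$ and $\delta=\min(\beta,1)-\frac12$. Suppose that $\lambda(0)=0$ and $\|\lambda\|_\beta\le M$ on $[0,T]$. Then $\lambda$ generates a slit $\gamma$. On the closed interval $[0,\sqrt T]$, the curve $\Gamma(r)=\gamma(r^2)$ satisfies*
$$\|\Gamma\|^*_{\beta+1/2}\le N,\qquad |\Gamma'(r)|\ge\frac1N,\qquad |\Gamma'(r)-2i|\le Nr^{2\delta}, \tag{2}$$
*where $N$ depends only on $\beta$, $M$ and $T$.*

In particular, the slit starts vertically. Since $\gamma(t)=\Gamma(\sqrt t)$, the first two bounds also hold for $\gamma$ on every interval $[t_0,T]$ with $t_0>0$, with $N$ depending also on $t_0$.

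### Previous results

Marshall and Rohde [4] and Lind [1] proved that a driver with $\frac12$-Hölder seminorm less than $4$ generates a slit. Another proof is given by Rohde, Tran and Zinsmeister [5].

The range $\frac12<\beta\le2$ of the Theorem contains the main result of Wong [8]. His Theorems 4.7, 5.2 and 6.2 treat $\beta\in(\frac12,1]$, $(1,\frac32]$ and $(\frac32,2]$ respectively, the last only away from $t=0$. His quantitative bounds also assume that the $\frac12$-Hölder seminorm is at most $1$. His proof starts from [1, 2, 4], shows that the slit depends Lipschitz continuously on the driver, and derives an integral formula for $\gamma'$. He then estimates that formula separately in each range, using a further formula for $\gamma''$ in the last one.

Lind and Tran [3] treated $\beta>2$. They start from Wong's formula for $\gamma''$ and estimate the higher variational equations of the backward flow by induction. For $\beta+\frac12\notin\mathbb N$ they also prove that $\Gamma$ is $C^{\beta+1/2}$ up to $0$. For $\beta+\frac12\in\mathbb N$ they obtain Zygmund regularity on $(0,T]$. They also show that a $C^{3/2}$ driver need not generate a $C^2$ slit.

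### What is new

The contribution is the proof. We show that $\Gamma'(r)=\Psi(A_r\lambda)$, where
$$A_r\lambda(v)=\frac{\lambda(r^2)-\lambda(r^2-r^2v)}{2ir\sqrt v},\qquad 0\le v\le1, \tag{3}$$
with the value $0$ when $rv=0$. Here $\Psi$ is a fixed functional, constructed by the contraction principle. It is Lipschitz and preserves holomorphic dependence on parameters.

The map $A_r$ is linear. It sends a piece of $\lambda$ of frequency $2^j$ and size $2^{-j\beta}$ to a function of norm $O(2^{-j(\beta-1/2)})$. Cauchy's estimates then show that $\Gamma'$ has smoothness $\beta-\frac12$.

This one estimate covers all exponents and includes the base point. No formula for $\gamma''$ or any higher derivative is needed. We do not use the slit theorems [1, 4, 5], quasiconformal maps, distortion theorems, or the boundary behaviour of conformal maps.

Several ingredients have precedents, although all are proved here.

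- The formula for $\Gamma'$ is Wong's [8, Corollary 4.3] in other coordinates. We derive it from an exact identity for chords.
- Comparing two trajectories in a sector, and reducing to short time intervals, are as in [8] and [3].
- Shekhar, Tran and Wang [6] solve the backward equation directly from its singular point, for drivers of finite variation.
- Tran [7] studies complex drivers and holomorphic dependence on a parameter.
- Measuring smoothness by analytic approximation goes back to Jackson, Bernstein and Zygmund; see [9].

In Sections 2–4, $C$ denotes constants that depend only on the smoothness exponent.

## 2. Smoothness and analytic approximation

For $j\ge0$, let $U_j$ and $V_j$ be the open neighbourhoods of $[0,1]$ in $\mathbb C$ of radii $2^{-j}$ and $3\cdot2^{-j}$. The following lemma is classical.

**Lemma 1.**

(a) *If $\|\lambda\|_\beta\le\eta$ on $[0,1]$, then $\lambda=\sum_{j\ge0}\mu_j$ on $[0,1]$, where the $\mu_j$ are entire and*
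$$|\mu_j|\le C\eta\,2^{-j\beta},\qquad|\mu_j'|\le C\eta\,2^{j(1-\beta)}\qquad\text{on }V_j.$$

(b) *Let $\sigma>0$. If $\varphi_j$ is holomorphic with $|\varphi_j|\le B\,2^{-j\sigma}$ on $U_j$, then $\|\sum_{j\ge0}\varphi_j\|^*_\sigma\le CB$ on $[0,1]$.*

*Proof.* (a) Extend $\lambda$ to $\mathbb R$ by keeping $\lambda^{(n)}$ constant to the left of $0$ and to the right of $1$. Its Taylor polynomial $P_t$ of degree $n$ at $t\in[0,1]$ then satisfies $|\lambda(s)-P_t(s)|\le\eta|s-t|^\beta$ for all real $s$.

Let $\kappa$ be the inverse Fourier transform of a $C_c^\infty$ function equal to $1$ near $0$. Then $\kappa$ is entire and decays faster than any power in each horizontal strip. It has integral $1$, and its higher moments vanish. So the operator
$$S_jf(z)=\int_{\mathbb R}2^j\kappa\big(2^j(z-s)\big)f(s)\,ds$$
produces entire functions and fixes polynomials. For $|z-t|\le4\cdot2^{-j}$ it follows that
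$$|S_j\lambda(z)-P_t(z)|\le\eta\,2^{-j\beta}\int_{\mathbb R}\big|\kappa\big(2^j(z-t)-x\big)\big|\,|x|^\beta\,dx\le C\eta\,2^{-j\beta}.$$
Hence $S_j\lambda\to\lambda$ on $[0,1]$. Also, $\mu_0=S_0\lambda$ and $\mu_j=S_j\lambda-S_{j-1}\lambda$ are bounded by $C\eta2^{-j\beta}$ within distance $4\cdot2^{-j}$ of $[0,1]$. Cauchy's estimate gives the bound on $\mu_j'$.

(b) Write $\sigma=m+\theta$, with $m\ge 0$ an integer and $0<\theta\le1$. Cauchy's estimates give $|\varphi_j^{(k)}|\le k!\,B\,2^{j(k-\sigma)}$ on $[0,1]$. So the series can be differentiated $m$ times, and each resulting sum is bounded by $CB$. An increment of the $m$th derivative over a distance $h$ is at most
$$CB\sum_{j\ge0}2^{-j\theta}\min(1,2^jh).$$
Splitting the sum where $2^jh=1$ bounds this by $CBh^\theta$ if $\theta<1$, and by $CBh\max(1,\log\frac1h)$ if $\theta=1$. ∎

## 3. The functional $\Psi$

Let $X$ be the Banach space of continuous functions $a:[0,1]\to\mathbb C$ with
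$$\|a\|=\sup|a|+\int_0^1|a(v)|\,\frac{dv}v<\infty,$$
and let $\mathcal B=\{a\in X:\|a\|\le\frac1{16}\}$. As we shall see in Section 4, equation (4) below is the Loewner equation run backward from the singularity.

**Lemma 2.** *For each $a\in\mathcal B$ there is a unique $p$ with $\|p-1\|\le\frac18$ and*
$$p(v)=\frac1v\int_0^v\frac12\Big(p(w)+\frac1{p(w)+a(w)}\Big)\,dw,\qquad 0<v\le1. \tag{4}$$
*Put*
$$q_a=p+a,\qquad \Psi(a)=2i\exp\int_0^1\Big(1-\frac1{q_a(v)^2}\Big)\frac{dv}{2v}.$$
*Then:*

(a) *$|q_a(v)-1|\le3\sup_{[0,v]}|a|<\frac14$.*

(b) *The maps $a\mapsto q_a-1\in X$ and $\Psi$ are Lipschitz on $\mathcal B$, and $\Psi(0)=2i$.*

(c) *Let $a_r\in\mathcal B$ for $r$ in an open subset of $\mathbb C$. If $a_r(v)$ is continuous in $(r,v)$ and holomorphic in $r$, then $\Psi(a_r)$ is holomorphic in $r$.*

*Proof.* For complex numbers with $|p-1|\le\frac18$ and $|a|\le\frac1{16}$, put $q=p+a$ and $F(p,a)=\frac12(p+1/q)$. Then $|q-1|<\frac14$, so $|q^{-1}-1|<\frac13$ and $|q^{-2}-1|<1$. Therefore
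$$F(1,0)=1,\qquad|\partial_pF|=\tfrac12|1-q^{-2}|\le\tfrac12,\qquad|\partial_aF|=\tfrac12|q^{-2}|\le1. \tag{5}$$
The right side of (4) is $\Phi_ap(v)=\int_0^1F(p(\theta v),a(\theta v))\,d\theta$. The dilations $f\mapsto f(\theta\,\cdot)$, $0<\theta\le1$, do not increase the norm of $X$. So (5) gives
$$\Phi_01=1,\qquad\|\Phi_ap-\Phi_{\tilde a}\tilde p\|\le\tfrac12\|p-\tilde p\|+\|a-\tilde a\|. \tag{6}$$
Thus $\Phi_a$ is a contraction of the ball $\{\|p-1\|\le\frac18\}$ into itself, and it has a unique fixed point there.

(a) By (4) and (5), $\sup_{[0,v]}|p-1|\le\frac12\sup_{[0,v]}|p-1|+\sup_{[0,v]}|a|$. Hence $|p(v)-1|\le2\sup_{[0,v]}|a|$, which gives the claim.

(b) By (6), $\|q_a-q_{\tilde a}\|\le3\|a-\tilde a\|$ and $q_0=1$. Since $q\mapsto q^{-2}$ is Lipschitz on $|q-1|\le\frac14$, the integral defining $\Psi$ converges, and it is bounded and Lipschitz on $\mathcal B$. So is its exponential.

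(c) The iterates $\Phi_{a_r}^k1$ are continuous in $(r,v)$ and holomorphic in $r$. They converge uniformly, so $q_{a_r}(v)$ has the same two properties. The integral defining $\Psi(a_r)$, truncated to $[\varepsilon,1]$, is therefore holomorphic in $r$. It is bounded uniformly in $r$ and $\varepsilon$. Let $\varepsilon\to0$ and apply Vitali's theorem. ∎

## 4. Proof of the Theorem for small drivers

In this section $T=1$ and $\|\lambda\|_\beta\le\eta$, where $\eta=\eta(\beta)\in(0,1)$ is sufficiently small. In particular,
$$|\lambda(t)-\lambda(s)|\le\eta|t-s|^{1/2+\delta}. \tag{7}$$

For $0\le r\le1$, let $a_r=A_r\lambda$, as in (3). By (7), $|a_r(v)|\le\eta(r^2v)^\delta$. Thus $a_r(v)$ is continuous on $[0,1]^2$, and by dominated convergence $r\mapsto a_r$ is continuous into $X$. Moreover,
$$\|a_r\|\le C\eta r^{2\delta}\le\tfrac1{16}. \tag{8}$$
For $t=r^2>0$ and $0\le u\le t$, put $Q_t(u)=q_{a_r}(u/t)$. By Lemma 2, $Q_t(u)$ is continuous in $(t,u)$, and
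$$|Q_t(u)-1|\le\min\big(\tfrac14,\,3u^\delta\big). \tag{9}$$

### Step 1. A point that dies at time $t$

Fix $t=r^2>0$. Let $p$ solve (4) with $a=a_r$, and let $q=p+a_r$. Equation (4) says that $(vp)'=\frac12(p+1/q)$, or equivalently
$$(\sqrt v\,p)'=\frac1{2\sqrt v\,q}.$$
For $s=t(1-v)\in[0,t]$, define
$$Z_t(s)=2ir\sqrt v\,q(v)=2i\sqrt{t-s}\;Q_t(t-s).$$
By (3), $Z_t(s)+\lambda(s)=\lambda(t)+2ir\sqrt v\,p(v)$. Hence, for $s<t$,
$$\frac d{ds}\big(Z_t(s)+\lambda(s)\big)=-\frac{2ir}{t}\cdot\frac1{2\sqrt v\,q(v)}=\frac2{Z_t(s)}.$$
So $Z_t+\lambda$ solves (1). By (9), for $s<t$ the point $Z_t(s)$ lies in the sector
$$\Sigma=\{x+iy\in\mathbb H:|x|\le y\},$$
and $Z_t(t)=0$. Therefore the point
$$\gamma(t):=Z_t(0)=2i\sqrt t\,Q_t(t) \tag{10}$$
dies at time $t$. Set $\gamma(0)=0$ and $\Gamma(r)=\gamma(r^2)$.

### Step 2. No other point dies at time $t$

Suppose that $z$ dies at time $t$, and write $Y(s)=g_s(z)-\lambda(s)=x(s)+iy(s)$. By (1), $y$ is positive and decreasing, and $(x+\lambda)'=2x/|Y|^2$.

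We claim that $Y$ stays in $\Sigma$. Otherwise, by symmetry, we may assume that $\ell:=x(s_0)>y(s_0)$ for some $s_0<t$. Since $z$ dies, there is an interval $[s_1,s_2]\subset[s_0,t)$ on which $x$ passes from $\ell$ to $\ell/2$ while staying between these values. On this interval $(x+\lambda)'\ge1/(2\ell)$, so
$$\lambda(s_2)-\lambda(s_1)\ge\frac\ell2+\frac{s_2-s_1}{2\ell}\ge\sqrt{s_2-s_1}.$$
This contradicts (7) and proves the claim.

Subtracting the equations for $Y+\lambda$ and $Z_t+\lambda$ gives
$$(Y-Z_t)'=-\frac2{YZ_t}\,(Y-Z_t). \tag{11}$$
Since $Y$ and $Z_t$ lie in $\Sigma$, we have $\operatorname{Re}(YZ_t)\le0$. So $|Y-Z_t|$ is nondecreasing. Its lower limit as $s\uparrow t$ is $0$, so it vanishes identically, and $z=\gamma(t)$.

Thus $K_t=\gamma((0,t])$. The map $\gamma$ is injective, because a point dies only once.

### Step 3. The tangent vector

We show that
$$\Gamma'(r)=\Psi(a_r),\qquad0\le r\le1. \tag{12}$$
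At $r=0$ this follows from (9) and (10).

Now let $0<r<R\le1$, $t=r^2$ and $h=R^2-r^2$. Equation (11) also holds with $Y=Z_{t+h}$. The difference $Z_{t+h}-Z_t$ equals $\Gamma(R)-\Gamma(r)$ at $s=0$, and it equals $2i\sqrt h\,Q_{t+h}(h)$ at $s=t$. Integrating (11), with $u=t-s$, gives
$$\Gamma(R)-\Gamma(r)=2i\sqrt h\,Q_{t+h}(h)\exp\Big(-\int_0^t\frac1{Q_t(u)Q_{t+h}(u+h)}\,\frac{du}{2\sqrt{u(u+h)}}\Big).$$
For the zero driver, $Q\equiv1$ and the left side is $2i(R-r)$. Dividing by that special case, we obtain
$$\frac{\Gamma(R)-\Gamma(r)}{R-r}=2i\,Q_{t+h}(h)\exp\int_0^t\Big(1-\frac1{Q_t(u)Q_{t+h}(u+h)}\Big)\frac{du}{2\sqrt{u(u+h)}}.$$
By (9) and $\delta\le\frac12$, the integrand is bounded by $C(u+h)^{\delta-1/2}u^{-1/2}\le Cu^{\delta-1}$. Let $r$ and $R$ tend to a common limit $r_0>0$. By dominated convergence and the substitution $u=r_0^2v$, the right side tends to $\Psi(a_{r_0})$. This proves (12).

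In particular $\gamma$ is continuous, so $\lambda$ generates the slit $\gamma$. By (8) and Lemma 2(b),
$$|\Gamma'(r)-2i|\le C\eta r^{2\delta}.$$
For small $\eta$ this also gives $|\Gamma'|\ge1$.

### Step 4. The gain of half a derivative

Write $\lambda=\sum\mu_j$ as in Lemma 1(a), and now let $r$ be complex. The function
$$A_r\mu_j(v)=\frac{\mu_j(r^2)-\mu_j(r^2-r^2v)}{2ir\sqrt v}=\frac{r\sqrt v}{2i}\int_0^1\mu_j'(r^2-\theta r^2v)\,d\theta$$
is continuous in $(r,v)$ and entire in $r$. If $r\in U_j$, the segment $[0,r^2]$ lies in $V_j$. Use the bound on $\mu_j$ in the first expression and the bound on $\mu_j'$ in the second. With $\xi=2^j|r|^2v$, this gives
$$|A_r\mu_j(v)|\le C\eta\,2^{-j(\beta-1/2)}\min(\xi^{-1/2},\xi^{1/2}).$$
The minimum is at most $1$, and its integral over $(0,\infty)$ against $d\xi/\xi=dv/v$ equals $4$. Hence
$$\|A_r\mu_j\|\le C\eta\,2^{-j(\beta-1/2)}\qquad\text{for }r\in U_j. \tag{13}$$

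Put $b_{j,r}=A_r(\mu_0+\dots+\mu_j)$ and $b_{-1,r}=0$. The sets $U_j$ decrease and $\beta>\frac12$. So for small $\eta$, (13) shows that $b_{j,r}$ and $b_{j-1,r}$ belong to $\mathcal B$ whenever $r\in U_j$. By Lemma 2(b), (c) and (13), the functions
$$\varphi_j(r)=\Psi(b_{j,r})-\Psi(b_{j-1,r})$$
are holomorphic on $U_j$ and satisfy $|\varphi_j|\le C\eta\,2^{-j(\beta-1/2)}$ there.

For $r\in[0,1]$, the sequence $b_{j,r}$ converges in $X$ by (13), and its pointwise limit is $a_r$. So (12) gives
$$\Gamma'=2i+\sum_{j\ge0}\varphi_j\qquad\text{on }[0,1].$$
By Lemma 1(b), $\|\Gamma'-2i\|^*_{\beta-1/2}\le C\eta$. This completes the proof of (2) for small drivers.

## 5. General drivers

Let $\|\lambda\|_\beta\le M$ on $[0,T]$. When (1) is run backward from time $s$, starting at $w\in\mathbb H$, the imaginary part increases. The solution therefore exists down to time $0$. Thus $g_s:\mathbb H\setminus K_s\to\mathbb H$ is a bijection with a holomorphic inverse $f_s$. Differentiating (1) with respect to the initial point gives
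$$|\log f_s'(w)|=\Big|\int_0^s\frac{2\,dt}{\big(g_t(f_s(w))-\lambda(t)\big)^2}\Big|\le\frac{2T}{(\operatorname{Im}w)^2}. \tag{14}$$

Choose $0<\tau\le\min(1,T)$, depending only on $\beta,M,T$, with $2M\tau^\delta\le\eta$. For $0\le s\le T-\tau$, the driver
$$\lambda_s(u)=\frac{\lambda(s+\tau u)-\lambda(s)}{\sqrt\tau},\qquad0\le u\le1,$$
satisfies $\|\lambda_s\|_\beta\le2M\tau^\delta\le\eta$. Let $\Gamma_s$ be the curve that Section 4 associates with it.

For $z\notin K_s$, the function $u\mapsto(g_{s+\tau u}(z)-\lambda(s))/\sqrt\tau$ solves the Loewner equation driven by $\lambda_s$. So exactly one point dies at each time $r^2\in(s,s+\tau]$, namely
$$\Gamma(r)=f_s\big(\lambda(s)+\sqrt\tau\,\Gamma_s(\rho(r))\big),\qquad\rho(r)=\sqrt{(r^2-s)/\tau}. \tag{15}$$
For $s=0$ this reads $\Gamma(r)=\sqrt\tau\,\Gamma_0(r/\sqrt\tau)$, which proves (2) for $r^2\le\tau$.

For $s>0$ we use (15) only when $r^2\in[s+\tau/4,\,s+\tau]$, that is, when $\frac12\le\rho\le1$. In this range the following hold, with bounds uniform in $s$.

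- Each derivative of $\rho$ is bounded, and $\sqrt\tau\,\rho'\ge1$.
- The argument of $f_s$ lies in the half-plane $\operatorname{Im}w\ge\sqrt\tau/2$, by (9) and (10).
- On that half-plane $|f_s'|\ge e^{-8T/\tau}$, and each derivative of $f_s$ is bounded, by (14) and Cauchy's estimates.

The chain rule now gives $|\Gamma'|\ge e^{-8T/\tau}$ and $\|\Gamma'\|^*_{\beta-1/2}\le N$ on each such interval.

Any two times in $[0,T]$ at distance at most $3\tau/4$ lie together in $[0,\tau]$ or in one interval $[s+\tau/4,s+\tau]$. So these local bounds, together with $\Gamma(0)=0$, give the first two bounds in (2) on all of $[0,\sqrt T]$. For $r^2\ge\tau$, the third bound follows from the boundedness of $\Gamma'$. Finally, $\gamma(t)=\Gamma(\sqrt t)$ is continuous, and for $t>0$ it is the unique point that dies at time $t$. Hence $\lambda$ generates the slit $\gamma$, and the Theorem is proved. ∎

## 6. Two complements

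**The Zygmund condition.** Suppose $\beta=m+\frac12$ with $m\ge1$ an integer. Then the same proof also gives
$$|\Gamma^{(m)}(r+h)-2\Gamma^{(m)}(r)+\Gamma^{(m)}(r-h)|\le Nh\qquad(0\le r-h<r+h\le\sqrt T).$$
This is the Zygmund regularity of [3], here up to the base point and including $\beta=\frac32$.

Indeed, in Step 4 Cauchy's estimates bound the second differences of $\varphi_j^{(m-1)}$ by $C\min(2^{-j},2^jh^2)$, and these bounds sum to $O(h)$. In (15) we have $\Gamma^{(m)}=E_1\cdot(\Gamma_s^{(m)}\circ\rho)+E_2$, with $E_1,E_2$ bounded and Lipschitz. Multiplying by $E_1$ and adding $E_2$ preserve the condition. So does composing with $\rho$: the midpoint of $\rho(r\pm h)$ is within $O(h^2)$ of $\rho(r)$, and $\Gamma_s^{(m)}$ is $\frac12$-Hölder.

**The second derivative at the base.** Suppose $\beta>\frac32$. By scaling we may work in the setting of Section 4. As $r\to0$, we have $a_r(v)=\lambda'(0)r\sqrt v/(2i)+o(r)$ uniformly in $v$. Since $F(p,a)=1-a/2+O(|p-1|^2+|a|^2)$, equation (4) gives $p(1)=1-\lambda'(0)r/(6i)+o(r)$. Hence
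$$\Gamma(r)=\lambda(r^2)+2ir\,p(1)=2ir+\tfrac23\lambda'(0)r^2+o(r^2).$$
As $\Gamma$ is $C^2$ up to $0$, this gives $\Gamma''(0)=\frac43\lambda'(0)$, which is [8, Proposition 6.3].
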